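\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{slashed}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Testing the little Higgs cancellation with single top and Higgs
associated production in the littlest Higgs model with T-parity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the littlest Higgs model with T-parity (LHT), we obtain the tree-level
amplitude of $t$-channel $thj$ production to all orders in $v/f$. We show
that this process determines the sign and size of the top partner's
contribution to the quadratic divergence of the Higgs mass, without a
measurement of $f$ or of any process containing the $hT_+\bar T_+$ vertex.
The sign follows from a ratio of two angular moments in
$pp\to t(\to\ell^+\nu b)h(\to b\bar b)j$ at the $T_+$ resonance, in which the
parton distributions and all corrections to the production cancel. The
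result holds for any CP-conserving top sector with singlet partners in which
one right-handed field couples to the Higgs. We give the virtual and soft QCD
correction and the statistical error. For a 2.1 TeV partner with equal top
sector Yukawa couplings, about 500 ideally reconstructed events separate the
two signs at $3\sigma$.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Since the Higgs boson was found in 2012 \cite{higgs}, its measured couplings
have stayed close to those of the Standard Model (SM). Its small mass remains
unexplained. The largest quadratically divergent correction to this mass
comes from the top quark, and many models cancel it with a heavy top partner.
If such a quark is discovered, one must find out whether it performs the
cancellation.

The production of a single top quark with a Higgs boson ($thj$ production) is
sensitive to relative signs of couplings. Its rate probes the sign of the top
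Yukawa coupling \cite{maltoni,farina}, and the top polarization probes the CP
phase of that coupling \cite{barger}. A top partner appears in this process
as a resonance, whose width, interference and QCD effects have been studied
numerically in Ref.~\cite{deandrea}.

In the littlest Higgs model with T-parity (LHT) \cite{LHT}, the cancellation
is due to the T-even partner $T_+$. Yang, Han and Liu \cite{YHL} found that
$T_+$ can raise the $thj$ cross section at 14 TeV by up to 65\%, and they
obtained $3.6\sigma$ with 300 fb$^{-1}$ for $f=700$ GeV. Later searches
require $f\geq1.3$ TeV when the two top sector Yukawa couplings are equal
\cite{dercks}, and they exclude a singlet partner with standard decays below
1.40 TeV \cite{atlas}. Moreover, an excess would not identify the mechanism.
An ordinary vector-like singlet gives the same resonance and makes the
divergence worse.

The known tests of the cancellation need more input. The sum rule of
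Perelstein, Peskin and Pierce \cite{PPP} requires an independent value of
$f$, and the test of Ref.~\cite{harigaya} requires a lepton collider. Chen
{\it et al.} \cite{chen} use the $T\bar Th$ rate, which is blind to the sign
of the $hT\bar T$ coupling. Cs\'aki {\it et al.} \cite{csaki} obtain the sign
from the rare processes $pp\to Thj$ and $pp\to Tthh$, with 30 ab$^{-1}$ at
100 TeV.

In this work we show that, in the LHT model, the discovery channel
$pp\to T_+j\to thj$ already determines both the sign and the size. The
diagonal coupling $hT_+\bar T_+$ is fixed by the product of the two chiral
$ht\bar T_+$ couplings, and this product controls the transfer of transverse
spin from $T_+$ to the top quark. Two ingredients are known. The
proportionality of couplings behind the first statement was noted, before
electroweak symmetry breaking, in Eq.~(2.15) of Ref.~\cite{chen}. The spin
analysis is that of Lee and Yang for hyperon decays \cite{LY}. To our
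knowledge the resulting test is new. It differs from the proposal of
Ref.~\cite{cao} to extract $f$ from the top helicity in decays of the T-odd
partner. It covers fewer models than Refs.~\cite{chen,csaki}, but these
include the little Higgs benchmark of Ref.~\cite{csaki}.

Sec.~II reviews the LHT top sector and derives the exact relations among its
couplings. Sec.~III contains the amplitude, the angular test, its QCD
correction and its statistical power. Sec.~IV is a summary.

\section{A brief review of the LHT top sector}

The LHT model is an $SU(5)/SO(5)$ non-linear $\sigma$ model with symmetry
breaking scale $f$. Let $H$ be the neutral Higgs field including its vacuum
value. The T-even quarks of charge $2/3$ are the doublet component $u_L$ and
the singlets $U_L$, $u_R$ and $U_R$. They have canonical kinetic terms and
the interaction
\begin{equation}\label{mass}
{\cal L}=-(\bar u_L,\bar U_L)\,{\cal M}(H)
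\begin{pmatrix}u_R\\U_R\end{pmatrix}+{\rm h.c.},\qquad
{\cal M}(H)=\begin{pmatrix}a(H)&0\\ \beta(H)&D\end{pmatrix},
\end{equation}
where \cite{CTY}
\begin{equation}\label{lht}
a=\sqrt2\lambda_1f\sin\theta\cos\theta,\quad
\beta=\lambda_1f\cos^2\theta,\quad D=\lambda_2f,\quad
\theta=\frac{H}{\sqrt2f}.
\end{equation}
We write $R=\lambda_1/\lambda_2$. The $W$ mass fixes
$v=\sqrt2f\sin\theta=246$ GeV, so the $hWW$ coupling is $\kappa_V=\cos\theta$
times its SM value.

We first use only the form of Eq.~(\ref{mass}), which says that $u_R$ is the
only right-handed field coupled to the Higgs. The real functions $a$ and
$\beta$ may be arbitrary, so no cancellation is assumed. There may also be
$n$ singlet partners, with $\beta$ a column and $D$ a constant $n\times n$
matrix.

Let $O_L^T{\cal M}O_R={\rm diag}(m_j)$ in the vacuum, with $m_j>0$. Denote
the first rows of the orthogonal matrices $O_L$ and $O_R$ by $V_j$ and $w_j$.
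Neglecting mixing with the light generations, the state $j$ couples to $Wb$
with strength $gV_j/\sqrt2$. The Higgs couplings are
$-hY_{ij}\bar\psi_{iL}\psi_{jR}+{\rm h.c.}$, where $Y=O_L^T{\cal M}'O_R$ and
a prime denotes $d/dH$. The first row of ${\cal M}O_R=O_L\,{\rm diag}(m_j)$,
and the fact that ${\cal M}'$ has only one nonzero column, give
\begin{equation}\label{rank}
a\,w_j=m_jV_j,\qquad Y_{ij}=y_iw_j,\qquad
y=O_L^T\begin{pmatrix}a'\\ \beta'\end{pmatrix}.
\end{equation}
We take $Y_{tt}\equiv\kappa_tm_t/v\neq0$ and define for each partner
\begin{equation}\label{defs}
\epsilon_j=\frac{m_t}{m_j},\qquad
z_j=\left(\frac{m_jV_j}{m_tV_t}\right)^2,\qquad
r_j=\frac{Y_{jt}}{Y_{tj}},\qquad
\mu_j=-\frac{m_jY_{jj}}{m_tY_{tt}} .
\end{equation}
The quadratically divergent part of the Higgs potential is proportional to
${\rm Tr}\,{\cal M}{\cal M}^T$, and
\begin{equation}
\frac{d}{dH}{\rm Tr}\,{\cal M}{\cal M}^T=2m_tY_{tt}(1-\mu),\qquad
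\mu=\sum_{j\neq t}\mu_j .
\end{equation}
Thus $\mu$ is the naturalness parameter, and the cancellation means $\mu=1$
up to ${\cal O}(v^2/f^2)$ \cite{chen,csaki}. Eq.~(\ref{rank}) gives
$Y_{jj}Y_{tt}=Y_{tj}Y_{jt}$ and $Y_{tj}^2=z_jY_{tt}^2$. Therefore, with no
expansion in $v/f$,
\begin{equation}\label{key}
\mu_j=-\frac{z_jr_j}{\epsilon_j}
=-\frac{m_j^3}{m_t^3}\,\frac{V_j^2}{V_t^2}\;r_j .
\end{equation}
A partner with $V_j=0$ is not produced in $Wb$ fusion. By Eq.~(\ref{rank}) it
has $Y_{jj}=0$, so it does not contribute to $\mu$ either.

For one partner $T$ we drop the index and write $m=m_t$ and $M=m_T$. An
ordinary renormalizable singlet has $a\propto H$ and constant $\beta$. Then
$Y_{ij}=V_iV_jm_j/v$, so that
\begin{equation}\label{singlet}
r=+\epsilon,\qquad\mu=-z,\qquad\kappa_t=V_t^2=\frac{1}{1+\epsilon^2z}.
\end{equation}

For the LHT model, let $O_{L,R}$ be rotations with first rows
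$(c_{L,R},s_{L,R})$. Eq.~(\ref{rank}) gives $s_R/c_R=\sqrt z$ and
$s_L/c_L=\epsilon\sqrt z$. Multiplying out $O_L\,{\rm diag}(m,M)\,O_R^T$, we
find
\begin{equation}\label{entries}
(a,\beta,D)=Mc_Lc_R\left(\epsilon(1+z),\ \sqrt z\,(1-\epsilon^2),\
1+\epsilon^2z\right).
\end{equation}
Comparison with Eq.~(\ref{lht}) and its derivative yields
\begin{equation}\label{eta}
\eta\equiv\frac a\beta=\frac{v}{\sqrt{f^2-v^2/2}}
=\frac{\epsilon(1+z)}{\sqrt z\,(1-\epsilon^2)},\qquad
(a',\beta')=\frac{a\cos\theta}{v}\left(1-\frac{\eta^2}{2},\,-\eta\right).
\end{equation}
Up to the common factor $ac_L\cos\theta/v$, the components
$y_t=c_La'-s_L\beta'$ and $y_T=s_La'+c_L\beta'$ are
\begin{align}
1-\frac{\eta^2}{2}+\epsilon\sqrt z\,\eta
&=\frac{1+\epsilon^2z}{1-\epsilon^2}\left(1-\frac\delta z\right),
\label{yt}\\
\epsilon\sqrt z\left(1-\frac{\eta^2}{2}\right)-\eta
&=-\frac{1+\epsilon^2z}{1-\epsilon^2}\,\frac{\epsilon(1+\delta)}{\sqrt z},
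\qquad
\delta\equiv\frac{\epsilon^2(1+z)^2}{2(1-\epsilon^2)(1+\epsilon^2z)} .
\end{align}
Using $r=y_T/(\sqrt z\,y_t)$ and $ac_R=mc_L$, we obtain the exact LHT
couplings
\begin{equation}\label{exact}
r=-\epsilon\,\frac{1+\delta}{z-\delta},\qquad
\mu=\frac{1+\delta}{1-\delta/z},\qquad
\kappa_t=\cos\theta\,\frac{1-\delta/z}{1-\epsilon^2}.
\end{equation}
For $f>v$ we have $\eta^2<2$, so the left side of Eq.~(\ref{yt}) is positive
and $z>\delta$. Hence $r<0$ for every $f>v$ and every $R>0$. At leading order
$z=R^2$ and $r=-\epsilon/R^2$, in agreement with the vertices used in
Ref.~\cite{YHL}.

\section{Analytical results and discussions}

We neglect the $b$ and light quark masses. At tree level the $t$-channel
process $qb\to q'th$ proceeds by Higgs emission from the $W$ line and by
$s$-channel exchange of the top quark and its partners. Let $J^\nu$ be the
conserved light quark current multiplied by the adjacent $W$ propagator. Put
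$K=p_t+p_h$, $s=K^2$ and $t=(p_t-p_b)^2$.

The spinor $\chi=\slashed JP_Lu_b$ is right-handed. The exchange of the state
$j$ therefore has the numerator
\begin{equation}\label{num}
V_j\bar u_t(Y_{tj}P_R+Y_{jt}P_L)(\slashed K+m_j)\chi
=V_j\bar u_t(m_jY_{tj}+Y_{jt}\slashed K)\chi .
\end{equation}
We use Eqs.~(\ref{rank}) and (\ref{key}) and add the $W$ diagram in unitary
gauge. Up to a phase, the full amplitude is
\begin{equation}\label{amp}
{\cal A}=\frac{gV_t}{\sqrt2v}\,\bar u_t\left\{
2\kappa_V\frac{m_W^2\slashed J+m\,p_h\!\cdot\!J}{t-m_W^2}
+\kappa_tm\left[mF_L+F_R\slashed K\right]\slashed J\right\}P_Lu_b,
\end{equation}
\begin{equation}
F_L=\frac1{s-m^2}+\sum_{j\neq t}\frac{z_j}{s-m_j^2},\qquad
F_R=\frac1{s-m^2}-\sum_{j\neq t}\frac{\epsilon_j^2\,\mu_j}{s-m_j^2}.
\end{equation}
Near a pole, $m_j^2\to m_j^2-im_j\Gamma_j$ in the denominators. The
naturalness parameter is thus fixed by the residues of the $thj$ amplitude.

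As a check, replace $J$ by the momentum of the incoming $W$. The term that
grows like $\sqrt s$ is then proportional to
$\kappa_t(1-\epsilon^2\mu)-\kappa_V$. Without a partner this is the factor
found in Ref.~\cite{farina}. It vanishes for the renormalizable couplings
(\ref{singlet}) with $\kappa_V=1$, as it must. In the LHT model it equals
$-v^2/(2f^2\cos\theta)$ for every $R$.

We now consider the resonance in the narrow width limit. In the $T$ rest
frame, the top quark has direction $\bm n$, momentum $p$ and energy
\begin{equation}
E=\frac{M^2+m^2-m_h^2}{2M}.
\end{equation}
The decay vertex is $\frac12Y_{tT}[(1+r)+(1-r)\gamma_5]$. In the Dirac
representation, $u_T=\sqrt{2M}\,(\xi_T,0)$ and
$u_t=(\sqrt{E+m}\,\xi_t,\ \sqrt{E-m}\,\bm\sigma\!\cdot\!\bm n\,\xi_t)$. The
decay amplitude is then $\sqrt{M/2}\;Y_{tT}\,\xi_t^\dagger A\,\xi_T$, with
\begin{equation}\label{SP}
A=A_S-A_P\,\bm\sigma\!\cdot\!\bm n,\qquad
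A_S=(1+r)\sqrt{E+m},\qquad A_P=(1-r)\sqrt{E-m}.
\end{equation}
The resonant cross section is
\begin{equation}\label{rate}
\sigma_{\rm res}=V_T^2\,\sigma_0(M)\frac{\Gamma_{th}}{\Gamma_T},\qquad
\Gamma_{th}=\frac{z\kappa_t^2m^2}{v^2}\,\frac{p}{8\pi M}
\left[(1+r^2)E+2rm\right],
\end{equation}
where $\sigma_0$ is the $Tj$ cross section for unit coupling. For
$r={\cal O}(\epsilon)$, the sign of $r$ enters this rate only at relative
order $\epsilon^2$, and a small change of $V_T$ absorbs it. This is why the
enhancement found in Ref.~\cite{YHL} cannot distinguish Eq.~(\ref{exact})
from Eq.~(\ref{singlet}).

The angular distribution of the same signal,
$pp\to t(\to\ell^+\nu b)h(\to b\bar b)j$, depends on $r$ at first order. Let
$\bm e$ be the direction of the forward jet in the $T$ rest frame. Let
$\bm\ell$ be the lepton direction in the top rest frame, reached by a boost
along $\bm n$.

Whatever the production mechanism, $T$ has a spin density matrix
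$(1+\bm\sigma\cdot\bm S)/2$, where $\bm S$ depends only on the production
variables. By rotational invariance, the top decay is described by
$1+\kappa_\ell\,\bm\sigma\cdot\bm\ell$, with $\kappa_\ell=1$ at tree level
\cite{JK}. The part $\bm\sigma_\perp$ transverse to $\bm n$ anticommutes with
$\bm\sigma\cdot\bm n$. In units of $A_S^2+A_P^2$ we therefore have
\begin{equation}
AA^\dagger=1+\alpha\,\bm\sigma\!\cdot\!\bm n,\qquad
A\,\bm\sigma\!\cdot\!\bm n\,A^\dagger=\alpha+\bm\sigma\!\cdot\!\bm n,\qquad
A\,\bm\sigma_\perp A^\dagger=\gamma\,\bm\sigma_\perp ,
\end{equation}
where the Lee--Yang parameters are
\begin{equation}\label{ag}
\alpha=\frac{-2A_SA_P}{A_S^2+A_P^2}=\frac{-(1-r^2)p}{(1+r^2)E+2rm},\qquad
\gamma=\frac{A_S^2-A_P^2}{A_S^2+A_P^2}=\frac{(1+r^2)m+2rE}{(1+r^2)E+2rm}.
\end{equation}
Taking the trace gives the density with respect to
$d\Omega_nd\Omega_\ell/(4\pi)^2$,
\begin{equation}\label{W}
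W=1+\alpha\,\bm S\!\cdot\!\bm n+\kappa_\ell\left[
(\alpha+\bm S\!\cdot\!\bm n)\,\bm n\!\cdot\!\bm\ell
+\gamma\,\bm S_\perp\!\cdot\!\bm\ell_\perp\right].
\end{equation}

For each event we define
\begin{equation}
Z=(\bm e\!\cdot\!\bm n)(\bm n\!\cdot\!\bm\ell),\qquad
X=\bm e\!\cdot\!\bm\ell-Z=\bm e_\perp\!\cdot\!\bm\ell_\perp .
\end{equation}
The isotropic averages of $\ell_i\ell_k$ and $n_in_k$ are $\delta_{ik}/3$.
Hence
\begin{equation}\label{moments}
\langle Z\rangle=\frac{\kappa_\ell{\cal P}}{9},\qquad
\langle X\rangle=\frac{2\gamma\kappa_\ell{\cal P}}{9},\qquad
\gamma=\frac{\langle X\rangle}{2\langle Z\rangle},
\end{equation}
where ${\cal P}$ is the mean of $\bm e\cdot\bm S$ over the produced sample.
The parton distributions, the collider energy, the cuts on the forward jet
and all corrections to the production enter only through ${\cal P}$.
Corrections to the top decay enter only through $\kappa_\ell$. Both factors
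cancel in the ratio.

Eq.~(\ref{ag}) can be written in the two forms
\begin{equation}\label{two}
\gamma-\frac mE=\frac{2p^2\,r}{E\left[(1+r^2)E+2rm\right]},\qquad
\artanh\gamma=\ln\left|\frac{A_S}{A_P}\right|
=\artanh\frac mE+\ln\left|\frac{1+r}{1-r}\right| .
\end{equation}
The square bracket is positive because $E>m$. Combining Eq.~(\ref{two}) with
Eqs.~(\ref{key}) and (\ref{moments}), we obtain our main result. {\it In any
model of the form (\ref{mass}), at tree level and to all orders in $v/f$, a
partner reduces the quadratic divergence of the top loop if and only if}
\begin{equation}\label{sign}
\frac{\langle X\rangle}{2\langle Z\rangle}<\gamma_0\equiv\frac mE
=\frac{2mM}{M^2+m^2-m_h^2},
\end{equation}
{\it and the fraction that it cancels is}
\begin{equation}\label{main}
\mu=\frac{M^3}{m^3}\,\frac{V_T^2}{V_t^2}\,
\tanh\left[\frac12\artanh\gamma_0
-\frac12\artanh\frac{\langle X\rangle}{2\langle Z\rangle}\right].
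\end{equation}
Eq.~(\ref{main}) is written for $|r|<1$. For $|r|>1$, $\tanh$ is replaced by
$\coth$, and the sign of
$\langle\bm n\cdot\bm\ell\rangle=\kappa_\ell\alpha/3$ tells which case
applies. With several separated resonances, each is analyzed in this way and
the results are added.

The criterion (\ref{sign}) involves only masses and angles. The LHT model
satisfies it for all $f>v$ and $R>0$, while every renormalizable singlet
violates it. At leading order in $\epsilon$,
\begin{equation}
\gamma_{\rm LHT}\simeq2\epsilon\left(1-\frac1{R^2}\right),\qquad
\gamma_0\simeq2\epsilon,\qquad\gamma_{\rm singlet}\simeq4\epsilon .
\end{equation}
The magnitude (\ref{main}) also needs $V_T^2$, which follows from the rate
(\ref{rate}) and the branching ratio into $th$. The total width in this
branching ratio must include the mode $T_+\to T_-A_H$. Finally,
$V_t^2=1-\sum_{j\neq t}V_j^2$. Neither $f$ nor the top Yukawa coupling is
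needed.

The method requires ${\cal P}\neq0$, and single production is favorable in
this respect. Mahlon and Parke \cite{MP} showed that, at tree level, the
heavy quark in $ub\to dt$ or $\bar db\to\bar ut$ is fully polarized in its
rest frame along the $d$ or $\bar d$ momentum. Their result uses only the
$V-A$ vertices, so it also holds for $T$. Thus $\bm e\cdot\bm S=1$ in
$ub\to dT$. In $\bar d(k)\,b\to\bar u(k')\,T$, with partonic energy
$\sqrt{\hat s}$ and $Q^2=2k\cdot k'\leq\hat s-M^2$,
\begin{equation}
1-\bm e\!\cdot\!\bm S=\frac{M^2\,k\cdot k'}{(K\cdot k)(K\cdot k')}
=\frac{2M^2Q^2}{(\hat s-Q^2)(\hat s-M^2)}\leq\frac{2Q^2}{\hat s-M^2},
\end{equation}
which is small for a forward jet. In the conjugate processes both $\bm S$ and
$\kappa_\ell$ change sign, so the two charges can be combined.

The $T$ diagram can also be treated away from the peak. Apart from the factor
$V_T$, its numerator (\ref{num}) equals
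\begin{equation}
\bar u_t\left(MY_{tT}P_R+\sqrt s\,Y_{Tt}P_L\right)
\frac{(\slashed K+\sqrt s)\chi}{\sqrt s}.
\end{equation}
The last factor is an on-shell spinor of mass $\sqrt s$ that does not depend
on the decay angles. So Eqs.~(\ref{ag})--(\ref{moments}) hold for this
diagram at each $s$, with $M\to\sqrt s$ in $E$ and $r\to r\sqrt s/M$. The
Breit--Wigner factor cancels in the moments. At the peak, and at fixed $z$
and scattering angle, the remaining terms of Eq.~(\ref{amp}) are smaller by
a factor of order $\Gamma_T/M$. A fit over a wide mass window should keep
them.

Next we calculate the QCD correction to $T\to th$, with a veto on gluons from
this decay above an energy $\omega\ll m$. Up to terms that vanish with
$\omega$, real emission gives a spin-independent eikonal factor. Wave
function and coupling renormalization are common to $A_S$ and $A_P$. Only the
difference between the scalar and pseudoscalar vertex corrections can
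therefore change $\gamma$.

Let ${\cal O}=1$ or $\gamma_5$, with $\gamma_5$ anticommuting. Between
on-shell spinors the vertex correction is
\begin{equation}
C_{\cal O}\,{\cal O}=-ig_s^2C_F\int\frac{d^dk}{(2\pi)^d}\,
\frac{{\cal O}\,(4p_t\!\cdot\!K+d\,k^2+2\slashed K\slashed k
+2\slashed k\slashed p_t)}{k^2\,(k^2+2k\cdot p_t)(k^2+2k\cdot K)} .
\end{equation}
We introduce Feynman parameters and shift $k\to k-xp_t-yK$. The only term
that distinguishes the two cases is then
$-2(x+y)\,{\cal O}\slashed K\slashed p_t$. The Dirac equation gives
$\bar u_t{\cal O}\slashed K\slashed p_tu_T
=(2p_t\cdot K\mp mM)\,\bar u_t{\cal O}u_T$, with the upper sign for
${\cal O}=1$. The difference is finite:
\begin{equation}
C_1-C_{\gamma_5}=-\frac{\alpha_sC_F}{4\pi}\int_0^1\!dx\int_0^{1-x}\!dy\,
\frac{4mM(x+y)}{(xp_t+yK)^2}
=-\frac{4\alpha_s}{3\pi}\,\frac mp\ln\frac{E+p}{m}.
\end{equation}
The same form factors are known from heavy quark currents \cite{BLPR}. By
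Eq.~(\ref{two}), this difference adds to $\artanh\gamma$.

All entries of ${\cal M}$ and ${\cal M}'$ have the same QCD anomalous
dimension. The relations of Sec.~II thus hold for $\overline{\rm MS}$ masses
at a common scale $\mu_R$, which are given by
$\bar m=m[1-(\alpha_s/\pi)(4/3+\ln(\mu_R^2/m^2))]$. It follows that
Eqs.~(\ref{sign}) and (\ref{main}) remain valid at ${\cal O}(\alpha_s)$ after
the replacements
\begin{equation}\label{qcd}
\artanh\gamma_0\to\artanh\frac mE
-\frac{4\alpha_s}{3\pi}\frac mp\ln\frac{E+p}{m},\qquad
\frac{M^3}{m^3}\to\frac{\bar M^3}{\bar m^3}
=\frac{M^3}{m^3}\left[1+\frac{6\alpha_s}{\pi}\ln\frac Mm\right].
\end{equation}
For $M=2.1$ TeV and $\alpha_s=0.1$, the first replacement lowers the
threshold by about 0.02, a tenth of its distance from the LHT value at $R=1$.
The second is large and must be included in the magnitude of $\mu$, but it
cannot change the sign.

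To assess the observability, we estimate $\gamma$ from $N$ events by
$\sum X/(2\sum Z)$. The variable $X-2\gamma Z$ has zero mean. Its square is
even under $\bm\ell\to-\bm\ell$ and under $\bm n\to-\bm n$, so only the
constant term of Eq.~(\ref{W}) contributes to its variance. The isotropic
averages of $X^2$, $Z^2$ and $XZ$ are $2/9$, $1/9$ and $0$. For large $N$ the
statistical error is therefore
\begin{equation}\label{error}
\Delta\gamma=\frac{\sqrt{(2+4\gamma^2)/9}}{2|\langle Z\rangle|\sqrt N}
=\frac{3}{|\kappa_\ell{\cal P}|}\sqrt{\frac{1/2+\gamma^2}{N}} .
\end{equation}
An isotropic background of $B$ events leaves the ratio of moments unchanged
and multiplies this error by $\sqrt{1+B/N}$. For $\kappa_\ell{\cal P}=1$ and
no background, a hypothesis $\gamma_*$ is expected to be rejected at
$3\sigma$ with
\begin{equation}\label{N}
N_*=\frac{81\,(1/2+\gamma_*^2)}{(\gamma_*-\gamma_{\rm LHT})^2}
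\end{equation}
events. Since $\gamma_{\rm LHT}<\gamma_0$, the number needed to reject a
renormalizable singlet has a bound that is independent of $R$. For $M\gg m$
this bound is $81/(8\epsilon^2)\simeq10\,M^2/m^2$.

Table~\ref{tab} evaluates the tree-level formulas for $m=173.07$ GeV and
$m_h=125$ GeV. The first four rows are the benchmark points of
Ref.~\cite{YHL}, kept for comparison. Their masses come from the exact
diagonalization and differ by up to 1\% from those quoted there. The last two
rows lie above the limits mentioned in Sec.~I. In every row the wrong sign
shifts $\gamma$ by more than 0.1.

\begin{table}[ht]
\caption{Tree-level predictions at the benchmark points. The label ``flip''
denotes the opposite sign of $\mu$ at the same $M$ and $V_T$, and ``singlet''
denotes a renormalizable singlet of the same mass. The last two columns are
the ideal event numbers of Eq.~(\ref{N}).\label{tab}}
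\begin{center}
\begin{tabular}{cc|ccc|cccc|cc}
\hline\hline
$f$ (GeV)&$R$&$M$ (GeV)&$\mu$&$r$&$\gamma_0$&$\gamma_{\rm LHT}$&
$\gamma_{\rm flip}$&$\gamma_{\rm singlet}$&$N_{\rm flip}$&$N_{\rm singlet}$\\
\hline
700 &1  &984 &1.13&$-0.200$&0.35&$-0.04$&0.64&0.61&160 &160\\
700 &1.5&1071&1.22&$-0.083$&0.32&0.16   &0.46&0.58&650 &390\\
1000&1  &1407&1.06&$-0.131$&0.24&$-0.01$&0.47&0.46&250 &260\\
1000&1.5&1527&1.10&$-0.054$&0.23&0.12   &0.33&0.43&1200&580\\
1500&1  &2111&1.03&$-0.084$&0.16&0.00   &0.32&0.32&460 &470\\
1500&1.5&2289&1.04&$-0.035$&0.15&0.08   &0.22&0.29&2400&1100\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Published cross sections give a rough idea of the available samples. Take
$M=2$ TeV and $R=1$. The $Wb$, $Zt$ and $th$ widths are in the ratio $2:1:1$
and add up to about $0.02M$. We ignore the $T_-A_H$ mode, so that the
resonant rate scales with this width, and we use 0.12 for the product of the
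top and Higgs branching ratios.

At 13 TeV, Ref.~\cite{deandrea} gives 0.17 fb in the $th$ channel for
$\Gamma_T=0.01M$. This corresponds to about $10^2$ events in 3 ab$^{-1}$,
which is too few for the test. At 100 TeV, Ref.~\cite{andeen} gives 1.37 pb
in the $Wb$ channel for $\Gamma_T=355$ GeV. This corresponds to about 80 fb
in our case, or $3\times10^5$ events before selection in the 30 ab$^{-1}$
assumed in Refs.~\cite{chen,csaki}. The sign requires a few hundred ideal
events. At $f=1500$ GeV and $R=1$, the angular measurement contributes a
relative error $\Delta\gamma/(2|r|)\simeq13/\sqrt N$ to $\mu$.

These yields are order-of-magnitude estimates, and we have performed no
simulation. Cuts on the decay products distort Eq.~(\ref{W}) and must be
corrected for. For example, the cut $|\bm e\cdot\bm n|<c$ multiplies
$\langle X\rangle/(2\langle Z\rangle)$ by $(3-c^2)/(2c^2)$. The $t\bar tj$
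background and the resolution on the lepton azimuth around a boosted top
quark require a detector study. We have not calculated electroweak
corrections or the effect of hard gluons in the decay.

Finally, some assumption such as Eq.~(\ref{mass}) is unavoidable. If all the
right-handed fields have arbitrary Higgs couplings, $Y_{TT}$ is an
independent parameter that appears in no tree-level $thj$ diagram.
Eqs.~(\ref{moments}) and (\ref{two}) then still measure $r$ and can still
exclude a renormalizable singlet. The determination of $\mu$ in that case
needs the processes of Refs.~\cite{chen,csaki}.

\section{Summary}

We have derived the tree-level amplitude of $t$-channel $thj$ production in
the LHT model to all orders in $v/f$ and shown that its residues at the $T_+$
pole fix the naturalness parameter. The resonant rate alone cannot give the
sign of this parameter, but the transverse spin transfer to the top quark
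does. The criterion (\ref{sign}) and the formula (\ref{main}), with the QCD
correction (\ref{qcd}), hold in every model of the form (\ref{mass}). In
these models the channel that discovers the top partner can also test the
little Higgs cancellation, with no knowledge of $f$. For a 2 TeV partner, the
ideal sample required exceeds the estimated LHC yield and is a small fraction
of that at a 100 TeV collider.

\end{document}
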